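\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=2.3cm,vmargin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\wk}{\mathrm{w}}

\begin{document}

\title{Memory loss in dispersing billiards without slow variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

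\begin{abstract}
We prove exponential loss of memory, at a uniform rate, for arbitrary
sequences of dispersing billiard maps on a common phase space, given uniform
bounds on the shapes and the separation of the scatterers. Consecutive tables
need not be close, and the horizon may be infinite. The result persists if the
scatterers also move while the particle is in flight, as in the model of
Stenlund, Young and Zhang, provided these moves are small on average. The
proviso cannot be dropped: we construct a periodic motion, admissible in their
sense and with finite horizon, under which memory is never lost.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A Sinai billiard can be made to depend on time in two simple ways. In the
model of Stenlund, Young and Zhang \cite{SYZ}, the scatterers are displaced
\emph{during each flight} of the particle. The resulting collision maps are in
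general not invertible and do not preserve the billiard measure. In the
sequential billiards of Demers and Liverani \cite{DL23}, the table is replaced
\emph{at each collision}, and the particle keeps its coordinates on the
scatterer it has just hit. One is then composing classical billiard maps.

In both models, initial distributions are known to be forgotten exponentially
fast if the horizon is finite and the table stays close to a fixed one for long
stretches of time. Hyperbolicity requires neither assumption. Our aim is to
decide whether loss of memory does.

\subsection{Main results and issues}
We allow both kinds of change at once, and make no assumption on the horizon.
Theorem~\ref{thm:main} says that the size of the changes made at collisions is
irrelevant. Memory is lost at a uniform exponential rate as soon as the changes
made during flights are small at all but a small fraction of the steps. In
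particular, \emph{every} sequence of classical billiard maps from a uniform
class mixes exponentially.

One would like to remove the remaining restriction as well, and to allow any
displacements for which the dynamics of \cite{SYZ} is defined.
Theorem~\ref{thm:trap} shows that this is impossible. Periodic translations,
arbitrarily small compared with the distances between the scatterers, can keep
two beams of particles apart forever.

The main issue in the positive result is the source of mixing. The arguments in
\cite{SYZ,DL23} inherit it from the powers of a nearby fixed map. An arbitrary
sequence has no such map, and there is no recurrence or ergodic theorem to work
with. We show that a failure of mixing would produce a nonconstant function
whose images under the dynamics, past and future, have uniformly bounded
variation. Hyperbolicity rules this out, because it stretches the level curves
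of such a function in at least one direction of time.

\subsection{Relevant works}
For a fixed table, mixing is due to Sinai \cite{Si}, and exponential mixing to
Young \cite{Y} and, for infinite horizon, Chernov \cite{Ch}.

Theorems 1 and 2 of \cite{SYZ} give exponential memory loss for slowly moving
scatterers with uniformly finite horizon. The strongest later result we know is
that of Demers and Liverani \cite{DL23}; see also \cite{DL25} and the survey
\cite{DL26}. It concerns classical maps with finite horizon and permits large
changes of the table, but these must be separated by long blocks in which all
tables are close to a single one. Demers and Zhang \cite{DZ13} obtained uniform
Lasota--Yorke inequalities for classical maps, including those with infinite
horizon, and spectral gaps for small random perturbations of one table.
Arbitrary sequences were treated by Ayyer and Stenlund \cite{AS} for toral
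automorphisms with common cones.

Several of our tools are adapted from the literature. The growth lemma and the
metric used in it follow \cite{Ch,CM}. The norms are a simplified version of
those in \cite{DL08,DZ11}. We control Jacobians by their variation, as is done
for interval maps in \cite{LY,Ry}. The mixing proof starts from Hopf's
argument, applied to weak limits as in \cite{CHT}, and recognizes functions of
bounded variation by a double integral as in \cite{BBM}. To our knowledge, the
use of bounded variation in place of Sinai's local ergodicity argument is new,
and so is the trap.

\subsection{About the exposition}
The estimates we need are not available for our class of maps, so we prove
them. Homogeneity strips and stable manifolds turn out to be unnecessary, which
keeps this short. From billiard theory we take only the derivative of the
collision map and, for classical maps, the invariant measure and reversibility.

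Section~\ref{sec:statements} contains the statements.
Sections~\ref{sec:geometry} and~\ref{sec:growth} deal with a single step and
with the growth of curves. Section~\ref{sec:synopsis} outlines the proof of the
main technical result, which is given in Sections~\ref{sec:ingredients}
and~\ref{sec:proof}. The trap is built in Section~\ref{sec:trap}, which can be
read directly after Section~\ref{sec:statements}.

\section{Precise statement of main results}\label{sec:statements}

\subsection{Setup}
Fix an integer $\fs\ge1$ and a number $a\in(0,1)$. A \emph{configuration} $\cK$
consists of $\fs$ disjoint closed convex scatterers in $\IT^2=\IR^2/\IZ^2$,
with constant speed clockwise parametrizations $\gamma_i:\IR/\IZ\to\IT^2$ of
their boundaries. Let $\tau^{\min}_\cK$ be the least distance between distinct
lifts of scatterers to $\IR^2$. We denote by $\IK=\IK(\fs,a)$ the set of
configurations with $C^2$ boundaries such that
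\[
\tau^{\min}_\cK\ge a,\qquad a\le\kappa\le1/a,\qquad \Lip(\kappa)\le1/a,
\]
where $\kappa$ is the curvature as a function of arclength. Put
$d(\cK,\cK')=\max_i\sup_t\operatorname{dist}(\gamma_i(t),\gamma_i'(t))$. By the
Arzel\`a--Ascoli theorem, $(\IK,d)$ is compact, and convergence in it implies
$C^2$ convergence of the boundaries.

The outgoing vectors of any configuration are parametrized by
\[
\cM=\{1,\dots,\fs\}\times(\IR/\IZ)\times(-\pi/2,\pi/2),
\]
the last coordinate being the angle $\vf$ with the normal. We write $\rd x$ for
Lebesgue measure on $\cM$. H\"older and Lipschitz norms include the supremum
norm.

A pair $(\cK,\cK')$ in $\IK$ is \emph{admissible} if each scatterer of $\cK'$
lies in the open $\frac12\tau^{\min}_\cK$-neighborhood of the corresponding
scatterer of $\cK$. This holds if $d(\cK,\cK')<a/2$. For such a pair we define
$F_{\cK',\cK}:\cM\to\cM$ as follows. A point $x\in\cM$ gives a ray $q+tv$,
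$t\ge0$, leaving a lifted scatterer $B_0$ of $\cK$. The \emph{targets} are the
lifted scatterers of $\cK'$ other than the one corresponding to $B_0$. They are
at distance at least $a/2$ from $B_0$. Let $\tau(x)\le\infty$ be the time of
first contact of the ray with a target. If this contact exists and is
transversal, we call $x$ \emph{regular} and let $F_{\cK',\cK}(x)$ be the
reflected vector. The other points form a null set, on which we put
$F_{\cK',\cK}(x)=x$.

For $\cK'=\cK$ this is the classical billiard map. In \cite{SYZ}, the
scatterers of $\cK'$ must lie in the $\beta$-neighborhoods of those of $\cK$,
where
\begin{equation}\label{eq:SYZ}
\beta+\tau^{\rm esc}_\beta<\tau^{\min}_\cK
\end{equation}
and $\tau^{\rm esc}_\beta>\beta$ is the longest time an outgoing ray needs to
leave the $\beta$-neighborhood of its scatterer. Such pairs are admissible in
our sense, and the two definitions of the map agree.

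An \emph{admissible sequence} is a sequence of admissible pairs
$(\cK_n,\cK_n')_{n\ge1}$ in which corresponding scatterers of $\cK_n'$ and
$\cK_{n+1}$ have equal perimeters. No other relation between $\cK_n'$ and
$\cK_{n+1}$ is required. We write
\[
F_n=F_{\cK_n',\cK_n},\qquad \cF_{n,k}=F_n\circ\dots\circ F_k,\qquad
\cF_n=\cF_{n,1}.
\]
The model of \cite{SYZ} is the case $\cK_{n+1}=\cK_n'$. That of \cite{DL23} is
the case $\cK_n'=\cK_n$, which we call \emph{conservative}. The maps of a
conservative sequence all preserve the probability measure $\mu$ proportional
to $\cos\vf\,\rd r\,\rd\vf$, where $r$ is arclength.

\subsection{Main results}

\begin{thm}\label{thm:main}
There exist $\ve>0$, $N\ge1$ and $C>0$, depending only on $\fs$ and $a$, with
the following property. Take any admissible sequence, and let
\[
b_n=\#\{k\le n:\ d(\cK_k,\cK_k')\ge\ve\}.
\]
Let $0<\gamma\le1$, and let $\rd\mu^i=\rho^i\,\rd x$, $i=1,2$, be probability
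measures with $\gamma$-H\"older densities. Then, for every $\gamma$-H\"older
$f:\cM\to\IR$ and every $n\ge0$,
\[
\left|\int f\circ\cF_n\,\rd\mu^1-\int f\circ\cF_n\,\rd\mu^2\right|
\le C\,\|\rho^1-\rho^2\|_{C^\gamma}\|f\|_{C^\gamma}
\exp\Bigl(-\frac\gamma3\Bigl(\frac nN-b_n\Bigr)\Bigr).
\]
\end{thm}

The case $\cK_{n+1}=\cK_n'$, $b_n=0$ gives the memory loss of Theorems 1 and 2
of \cite{SYZ} without their horizon condition. Since
$b_n\le\ve^{-1}\sum_{k\le n}d(\cK_k,\cK_k')$, a small \emph{average}
displacement is already enough for exponential decay. A conservative sequence
has $b_n=0$ however it varies. Any H\"older function with zero integral is a
multiple of some $\rho^1-\rho^2$, so we obtain the following.

\begin{cor}\label{cor:cons}
For every conservative sequence in $\IK$ and all $\gamma$-H\"older $f$ and $g$,
\[
\left|\int f\circ\cF_n\cdot g\,\rd\mu-\int f\,\rd\mu\int g\,\rd\mu\right|
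\le C\,\|f\|_{C^\gamma}\|g\|_{C^\gamma}\,e^{-\gamma n/(3N)} .
\]
\end{cor}

The next result shows that the term $b_n$ cannot be deleted, even if all the
other hypotheses of \cite{SYZ} are kept. As there, a configuration has
$(\ft,\vf_0)$-\emph{horizon} if every directed segment of length $\ft$ enters
some scatterer at an angle greater than $\vf_0$ with its boundary.

\begin{thm}\label{thm:trap}
For every $\eta\in(0,1)$ there is an admissible sequence of period four, in
some $\IK(\fs,a)$, with $\cK_{n+1}=\cK_n'$ and the following properties.
\begin{itemize}
\item[(i)] The scatterers are discs and ellipses. At each step each of them is
translated by less than $\beta$, where
$\beta+\tau^{\rm esc}_\beta<\eta\,\tau^{\min}_{\cK_n}$ for all $n$. In
particular \eqref{eq:SYZ} holds.
\item[(ii)] For some $\ft,\vf_0>0$, every $\cK_n$ has $(\ft,\vf_0)$-horizon.
\item[(iii)] There are probability measures $\mu^1,\mu^2$ with smooth densities
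with respect to $\cos\vf\,\rd r\,\rd\vf$, bounded away from zero, and a locally
constant function $f$, such that
$\int f\circ\cF_n\,\rd\mu^1-\int f\circ\cF_n\,\rd\mu^2\ge\frac12$ for all $n$.
\end{itemize}
\end{thm}

The constants $\ve$ and $N$ in Theorem~\ref{thm:main} come from a compactness
argument and are not explicit. We do not treat the external fields considered
in \cite{SYZ}.

\subsection{Main technical result}
In Sections~\ref{sec:statements}--\ref{sec:proof}, the letters $C$ and $c$
denote positive constants that depend only on $\fs$ and $a$ and may change from
line to line. In Section~\ref{sec:norms} we attach to each configuration a
seminorm $\|\cdot\|$, possibly infinite, on bounded Borel functions on $\cM$. A
function of the state at time $n$ is always measured in the seminorm of
$\cK_{n+1}$.

\begin{thm}\label{thm:tech}
These seminorms have the following properties.
\begin{itemize}
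\item[(a)] $\|f\|\le C\|f\|_{\Lip}$ and
$|\int g\psi\,\rd x|\le C\|g\|\,\|\psi\|_{\Lip}$.
\item[(b)] There is $C_*\ge1$ such that $\|g\circ\cF_n\|\le C_*\|g\|$ for all
admissible sequences and all $n$.
\item[(c)] For every $\zeta>0$ there are $N$ and $\ve>0$ such that
$\inf_{t\in\IR}\|g\circ\cF_N-t\|\le\zeta\|g\|$ for every admissible sequence
with $d(\cK_k,\cK_k')<\ve$ for $1\le k\le N$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:tech}]
Take $N$ and $\ve$ from (c) with $\zeta=1/(eC_*)$. Among the first $n$ steps
there are $p=\max(0,\lfloor n/N\rfloor-b_n)$ disjoint blocks to which (c)
applies. The other steps form at most $p+1$ intervals, to which we apply (b).
Composition preserves constants, so
$\inf_t\|f\circ\cF_n-t\|\le C_*e^{-p}\|f\|$. By (a),
\[
\Bigl|\int f\circ\cF_n\cdot\psi\,\rd x\Bigr|
\le Ce^{-p}\|f\|_{\Lip}\|\psi\|_{\Lip}
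\qquad\text{whenever }\int\psi\,\rd x=0 .
\]
For $0<s\le1$, a function of unit $C^\gamma$ norm is uniformly within
$Cs^\gamma$ of a function with the same integral and Lipschitz norm at most
$C/s$. Applying this to $f$ and $\rho^1-\rho^2$ gives the bound
$C(s^\gamma+s^{-2}e^{-p})\|\rho^1-\rho^2\|_{C^\gamma}\|f\|_{C^\gamma}$. Take
$s=e^{-p/3}$.
\end{proof}

\section{Preliminaries I: Geometry of one step}\label{sec:geometry}

In this section $F=F_n$ is one map of an admissible sequence. We use arclength
coordinates, $x=(r,\vf)$ and $Fx=(r',\vf')$. They are uniformly equivalent to
the coordinates of $\cM$. Let $\kappa$ be the curvature of $\cK_n$ at $r$, and
let $\kappa'$ and $\kappa''$ be those of $\cK_n'$ and $\cK_{n+1}$ at $r'$.
Every scatterer has diameter at most $2/a$, and each of its boundary points
lies on an inscribed disc of radius $a$.

\subsection{Hyperbolicity}
Let $\omega$ be the direction angle of $v$, so that
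$\rd\omega=\kappa\,\rd r+\rd\vf$. At the next step,
$\rd\omega'=\kappa''\,\rd r'+\rd\vf'$. Under a variation of $x$, the point
$q+tv$ moves across the ray by $\cos\vf\,\rd r+t\,\rd\omega$. The regular set
is open, $F$ is a local $C^1$ diffeomorphism on it, and the usual formula for
the derivative \cite[Section 3.1]{SYZ} reads
\[
-\cos\vf'\,\rd r'=\cos\vf\,\rd r+\tau\,\rd\omega,\qquad
\rd\vf'=\kappa'\,\rd r'-\rd\omega .
\]
For a nonzero vector with $\rd r\,\rd\vf\ge0$, put
$T=\tau+\cos\vf\,\rd r/\rd\omega\in[\tau,\tau+1/a]$. With $\Lambda=1+a^2$, we
get from $\tau\ge a/2$ that
\begin{gather}
\frac{\rd\vf'}{\rd r'}=\kappa'+\frac{\cos\vf'}T\in[a,3/a],\qquad
\cos\vf'\,|\rd r'|=T\,|\rd\omega|,\label{eq:slope}\\
J:=\Bigl|\frac{\rd\omega}{\rd\omega'}\Bigr|
=\frac{\cos\vf'}{\cos\vf'+(\kappa'+\kappa'')T}\le\Lambda^{-1}.\label{eq:J}
\end{gather}

\subsection{Unstable curves}
An \emph{unstable curve} is a graph $\vf=\vf(r)$ in $\cM$, over an open arc,
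whose slope $V$ lies in $[a,3/a]$, is Lipschitz, and satisfies almost everywhere
\begin{equation}\label{eq:curv}
|\rd V/\rd r|\le2C_1+C_2\cos^2\vf .
\end{equation}
The constants $C_1,C_2$ are fixed in the next lemma. Let $\cW$ be the set of
unstable curves, and let $\cW^\circ$ consist of those that satisfy
\eqref{eq:curv} with $C_1$ in place of $2C_1$. We give $W\in\cW$ the measure
$m_W=|\rd\omega|$ and write $|W|=m_W(W)\le3\pi$. This measure is uniformly
equivalent to $|\rd r|$ and to $|\rd\vf|$ on $W$.

A \emph{branch} of $W$ is a connected component $U$ of its set of regular
points. All rays of $U$ hit the same target, so $\tau$ varies by at most $C$ on
$U$. Put $\tau_U=\inf_U\tau$ and $c_U=\sup_U\cos\vf'$.

\begin{lem}\label{lem:inv}
For suitable $C_1,C_2$, every branch $U$ of an unstable curve has
$FU\in\cW^\circ$, and $|\rd J/\rd r'|\le C/\tau_U$ on it. If $E$ is a subcurve
of $U$, then $|FE|\le C(\tau_U|E|)^{1/2}$.
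\end{lem}

\begin{proof}
By \eqref{eq:slope}, the slope $V'$ of $FU$ lies in $[a,3/a]$ and
$\int_{FU}\kappa'\,|\rd r'|\le\pi$. So $FU$ is a graph over an arc.
Differentiate $V'=\kappa'+\cos\vf'/T$, using
\[
T=\tau+\frac{\cos\vf}{\kappa+V},\qquad |\rd\tau|\le|\rd r|+|\rd r'|,\qquad
\Bigl|\frac{\rd r}{\rd r'}\Bigr|=\frac{\cos\vf'}{(\kappa+V)T}\le a^{-2}.
\]
The terms not containing $\rd V/\rd r$ are bounded in total by a constant
depending only on $a$, which we call $C_1$. Thus
\[
\Bigl|\frac{\rd V'}{\rd r'}\Bigr|\le
C_1+\frac{\cos^2\vf'\cos\vf}{((\kappa+V)T)^3}\Bigl|\frac{\rd V}{\rd r}\Bigr|
\le C_1+\bigl(2C_1a^{-6}+C_2\Lambda^{-3}\bigr)\cos^2\vf',
\]
because $(\kappa+V)T\ge a^2+\cos\vf\ge\Lambda\cos\vf$. Choose
$C_2=2C_1a^{-6}/(1-\Lambda^{-3})$. The same formulas give
$|\rd T/\rd r'|\le C$, and then \eqref{eq:J} gives $|\rd J/\rd r'|\le C/T$.
Finally, $\sin\vf'$ varies by at most $C\tau_U|E|$ on $E$ by \eqref{eq:slope},
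so $\vf'$ varies by at most $C(\tau_U|E|)^{1/2}$.
\end{proof}

\subsection{Long flights}
The next estimates are classical for a fixed table. We need them uniformly,
including for corridors that are about to open or close. Looking at the
inscribed disc at the point of impact, we see that for regular $x$
\begin{equation}\label{eq:depth}
\text{the target contains the disc of radius }\tfrac a2\cos^2\vf'
\text{ about }q+(\tau+a\cos\vf')v .
\end{equation}

\begin{lem}\label{lem:long}
There is a finite set $\Omega$ of directions, depending only on $a$, such that
$\operatorname{dist}(\omega,\Omega)\le C/\tau$ for all $x\in\cM$. If $x$ is
regular, then $\cos\vf'\le C\tau^{-1/2}$.
\end{lem}

\begin{proof}
Let $D=2/a+1$. For $D<t<\tau$ the point $q+tv$ lies in no lifted scatterer of
$\cK_n'$. By Minkowski's theorem, for each $\eta>0$ there is
$k\in\IZ^2\setminus\{0\}$ with
\begin{equation}\label{eq:mink}
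|k\cdot v^\perp|\le\eta,\qquad 0\le k\cdot v\le1/\eta .
\end{equation}

First take $\eta=a$, so that $|k|\le2/a$, and let $\Omega$ be the set of
directions of all nonzero integer vectors of length at most $2/a$. Let
$L\le\tau$ be large. Translate the segment $D<t<L$ by $jk$, for
$0\le j\le\lfloor aL/4\rfloor$. These parallel segments avoid all scatterers
and are at most $a$ apart. They cross a rectangle of length $L/2$ and width
$\lfloor aL/4\rfloor|k\cdot v^\perp|$ from end to end. If the width were at
least $2$, the rectangle would contain the center of an inscribed disc of
radius $a$, and one of the segments would meet that disc. Hence
$|k\cdot v^\perp|\le C/L$, which is the first claim.

Next take $\eta=\frac a4\cos^2\vf'$ in \eqref{eq:mink}. Let $B$ be the target
and $z$ the center of the disc in \eqref{eq:depth}. The point $z-(k\cdot v)v$
is within $\eta$ of $z-k$, so it lies in $B-k$. It is on the line of the ray,
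behind $z$ and outside $B$, so its time parameter is at most $D$. Therefore
$\tau\le D+1/\eta$.
\end{proof}

\subsection{Discontinuities}\label{sec:disc}
For a target $B$, let $z^+$ and $z^-$ be the points of $B$ at which
$z\cdot v^\perp$ is largest and smallest. Put $p^\pm=(z^\pm-q)\cdot v^\perp$
and $t^\pm=(z^\pm-q)\cdot v$. The line of $x$ meets the interior of $B$ exactly
when $p^-<0<p^+$. The functions $p^\pm$ are $C^1$, and up to a common sign
\[
\rd p^\pm=\cos\vf\,\rd r+t^\pm\rd\omega .
\]
This has two consequences.

First, the irregular points are covered by countably many $C^1$ curves of
negative slope, namely those where $p^\pm=0<t^\pm$ for some target and those
where $\omega\in\Omega$. By \eqref{eq:slope}, regular preimages of such curves
again have negative slope. Hence the same covering property holds for the set
of points at which some $\cF_n$ is not regular.

Second, suppose that $|W|\le c$ and that some ray of $W$ touches $B$ at
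$z^\pm$. Along $W$, each of $q$, $v$, $z^\pm$ moves by at most $C|W|$, so
$t^\pm>0$ throughout. Thus $p^\pm$ is strictly monotone on $W$. In particular,
each target is tangent to at most $C$ rays of any unstable curve, and an
unstable curve has only countably many irregular points.

\begin{lem}\label{lem:branches}
Let $W\in\cW$ and $L\ge1$. At most $CL$ branches of $W$ have $\tau_U\le L$. If
$L|W|\le c$, then all but at most one of these satisfy $c_U\le C(L|W|)^{1/2}$.
\end{lem}

\begin{proof}
Such a branch, unless it is all of $W$, has an endpoint in $W$. The first
contact of the ray of this endpoint is tangential and occurs by time $L+C$. By
Lemma~\ref{lem:long}, the contact lies within distance $C$ of one of finitely
many segments of length $L+C$. Only $CL$ targets come that close to these
segments, and each is tangent to at most $C$ rays of $W$. This proves the first
claim.

Up to time $L+C$, the rays of $W$ stay within $CL|W|$ of each other. So by
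\eqref{eq:depth}, if $c_U$ exceeds a suitable multiple of $(L|W|)^{1/2}$, then
\emph{every} ray of $W$ meets the interior of the target of $U$. Suppose that
this happens for two branches $U_1,U_2$, with targets $B_1,B_2$ (possibly
equal). Between them lies an irregular point $x$. Its first contact is a
tangency with a target $B\ne B_1,B_2$, say with $p^+=0$ and hence $p^-\le-2a$.
On $W$, the function $p^+$ is strictly monotone and $p^-$ varies by at most
$CL|W|<a$. Therefore all rays on one side of $x$ meet $B$. By continuity they
meet it before $B_1$ and $B_2$. This is absurd, as one of $U_1,U_2$ lies on
that side.
\end{proof}

\subsection{Nearby curves}
Two unstable curves are \emph{$\delta$-close} if they are graphs over the same
arc, of functions that differ by at most $\delta$.

\begin{lem}\label{lem:match}
Let $W,\hat W$ be $\delta$-close, with $\delta\le c$. Let $U$ be a branch of
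$W$ with $\tau_U\le\delta^{-1/4}$ and $|U|>2\sqrt\delta$, and let $E$ be
obtained by removing length $\sqrt\delta$ from each end of $U$. Then there is a
subcurve $\hat E$ of a branch of $\hat W$ such that
\begin{itemize}
\item[(i)] the endpoints of $\hat E$ are within $C\delta$ of those of $E$;
\item[(ii)] $FE$ and $F\hat E$ are $\delta/\Lambda$-close;
\item[(iii)] as functions of $r'$, the two Jacobians satisfy
$|J-\hat J|\le C\sqrt\delta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $z$ be a point of a target. The outgoing vectors on $\partial B_0$ aimed at
$z$ form a curve running from $\vf=\pi/2$ to $\vf=-\pi/2$, on which
$\cos\vf\,\rd r+|z-q|\,\rd\omega=0$. Its slope lies in $[-3/a,-a]$. So if it
meets one of $W,\hat W$ farther than $C\delta$ from the ends, it meets the
other within distance $C\delta$.

Take $x\in E$, with impact point $q'$ on the target $B$. Let $\hat x\in\hat W$
be the nearby vector aimed at $q'$, and let $\hat q$ be its base point. Between
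$x$ and $\hat x$, the curve of vectors aimed at $q'$ has
$|\rd\vf|\ge|\rd\omega|+a|\rd r|$ and $|\rd\omega|\le\frac2a|\rd r|$. Since
$\hat W$ has slope at least $a$,
\begin{equation}\label{eq:contr}
\delta\ge|\omega-\hat\omega|+2a|r-\hat r|\ge\Lambda|\omega-\hat\omega| .
\end{equation}
By \eqref{eq:J}, the unstable curve $FU$ extends at least $\sqrt\delta$ on both
sides of $Fx$. Hence $\cos\vf'(x)\ge c\sqrt\delta$, and by \eqref{eq:contr} the
ray of $\hat x$ also enters $B$ transversally at $q'$.

Suppose that the segment $[\hat q,q']$ contains a point $z$ of another target.
Then $|z-q'|\ge a$. There is $y\in W$ aimed at $z$ and within $C\delta$ of $x$.
Thus $y\in U$ and $\tau(y)\le\tau(x)-a+C\delta$. But Lemma~\ref{lem:inv} gives
$|\tau(y)-\tau(x)|\le C(\tau_U\delta)^{1/2}\le C\delta^{3/8}$, a contradiction.

So $\hat x$ is regular, with impact point $q'$. The map $x\mapsto\hat x$ is
continuous and injective, and we let $\hat E$ be its image. Then (i) holds, and
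(ii) follows from \eqref{eq:contr}. The functions defining $W$ and $\hat W$
have bounded second derivatives and differ by at most $\delta$ on an arc of
length at least $c\sqrt\delta$. Their slopes therefore differ by at most
$C\sqrt\delta$. This gives $|T-\hat T|\le C\sqrt\delta$, and (iii) follows from
\eqref{eq:J}.
\end{proof}

\section{Preliminaries II: Families of unstable curves}\label{sec:growth}

\subsection{Slicing densities}
A \emph{family} is a finite Borel measure $\lambda$ on $\cW$. It
\emph{represents} the measure $\int m_W\,\rd\lambda(W)$ on $\cM$, and its
\emph{count} is $\lambda(\cW)$. The count plays the role of the quantity
$\mathcal Z$ in \cite{CM,SYZ}.

A Lipschitz density $\psi\ge0$ on $W\in\cW$ can be \emph{sliced}:
\[
\psi\,m_W=\int_0^\infty\sum_{E}m_E\,\rd t,
\]
where $E$ runs over the components of $\{\psi>t\}$. By the one-dimensional
coarea formula, the count of this family is at most
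$\sup\psi+\frac12\int_W|\rd\psi|$. The count does not increase when $\psi$ is
restricted to a subcurve. If $W$ is cut into pieces, it is at most the sum of
the counts of the pieces.

\subsection{Growth of unstable curves}

\begin{lem}[Growth lemma]\label{lem:growth}
There is $\vartheta<1$, depending only on $\fs$ and $a$, such that for every
admissible sequence, $W\in\cW$ and $n\ge1$, the measure $(\cF_n)_*m_W$ is
represented by a family in $\cW^\circ$ with count at most
\[
\vartheta^n+C|W| .
\]
Each curve of this family is the image of a subcurve of $W$, of length at most
$3\pi\Lambda^{-n}$, on which $\cF_n$ is regular.
\end{lem}

\begin{proof}
For one step, $F_*m_W=\sum_UJ\,m_{FU}$, where $U$ runs over the branches. Slice
each term, and call its count $Z_U$. Since $\vf'$ is monotone on $FU$, we have
$|FU|\le Cc_U$. By \eqref{eq:J} and Lemma~\ref{lem:inv},
\[
Z_U\le\Lambda^{-1}+C|FU|\qquad\text{and}\qquad Z_U\le Cc_U/\tau_U .
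\]
Let $L\ge1$. By Lemmas~\ref{lem:long} and~\ref{lem:branches}, the branches with
$2^jL<\tau_U\le2^{j+1}L$ contribute at most $C(2^jL)(2^jL)^{-3/2}$ to
$\sum Z_U$. Suppose that $L|W|\le c$. For the branches with $\tau_U\le L$, use
the first bound on the exceptional branch of Lemma~\ref{lem:branches} and the
second on the others. Altogether,
\[
\sum_UZ_U\le\Lambda^{-1}+CL(L|W|)^{1/2}+CL^{-1/2}.
\]
Choose $L$ large and then $\ell_0$ small, so that this is at most
$\vartheta=\frac12(1+\Lambda^{-1})$ when $|W|\le\ell_0$. Cutting a longer curve
into pieces of length at most $\ell_0$, we get for all $W\in\cW$
\begin{equation}\label{eq:onestep}
\sum_UZ_U\le\vartheta+C|W| .
\end{equation}
Now repeat the construction on each curve of the new family; it depends
measurably on the curve. The total mass remains $|W|$, so the counts satisfy
$Z_n\le\vartheta Z_{n-1}+C|W|$ with $Z_0=1$. The last assertion follows from
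\eqref{eq:J}.
\end{proof}

Let $\psi\ge0$ be Lipschitz on $\cM$. Divide $\cM$ into finitely many
rectangles, foliate them by segments of slope $1$, and slice the conditional
densities. This represents $\psi\,\rd x$ by a family in $\cW^\circ$ with count
at most $C\|\psi\|_{\Lip}$. By Lemma~\ref{lem:growth}, for every $n\ge0$ the
measure $(\cF_n)_*(\psi\,\rd x)$ is represented by a family in $\cW^\circ$ with
count at most
\begin{equation}\label{eq:smoothcount}
C\bigl(\vartheta^n\|\psi\|_{\Lip}+\|\psi\|_{L^1}\bigr).
\end{equation}

\section{Theorem~\ref{thm:tech}: synopsis of proof}\label{sec:synopsis}

\noindent\textbf{A. Reduction to a fixed scale.}
We measure an observable by its integrals over unstable curves. A Lasota--Yorke
inequality, valid for all admissible sequences, shows that these integrals
hardly change when $f\circ\cF_n$ is smoothed at a small scale independent of
$n$. It is therefore enough to prove uniform mixing without a rate.

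\smallskip\noindent\textbf{B. Passage to a limit.}
If this fails, compactness gives a conservative sequence and nonconstant
functions $u_k$ with $u_k\circ F_k=u_{k-1}$. The smoothing estimate and the
conservation of the $L^2$ norm make $\{u_k\}$ precompact in $L^2$. A second
limit lets $k$ range over $\IZ$.

\smallskip\noindent\textbf{C. Rigidity.}
By precompactness, $u_0$ is nearly constant along unstable curves that come
from the remote past, and along stable curves that come from the remote future.
Only mass $O(\delta)$ lies within $\delta$ of the ends of these curves. Hopf's
argument therefore bounds the variation of $u_0$, and of every $u_k$, by a
constant. Since level curves are stretched exponentially, the variation must
vanish. A geometric argument then compares the values on different scatterers.

\section{Main ingredients in the proof of Theorem~\ref{thm:tech}}
\label{sec:ingredients}

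\subsection{Norms}\label{sec:norms}
Let $\alpha=1/12$, and let $A$ be a large constant, fixed below. For a bounded
Borel function $g$, write $m_W(g)=\int g\,\rd m_W$ and put
\[
|g|_\wk=\sup_{W\in\cW^\circ}|m_W(g)|,\qquad
|g|_\parallel=\sup_{W\in\cW}\frac{|m_W(g)|}{|W|^{2/3}},\qquad
|g|_\perp=\sup\frac{|m_W(g)-m_{\hat W}(g)|}{\delta^\alpha(1+A|W|)} .
\]
The last supremum is over all $\delta>0$ and all $\delta$-close pairs in $\cW$.
We define $\|g\|=|g|_\parallel+|g|_\perp$.

Clearly $|g|_\wk\le C|g|_\parallel\le C\sup|g|$. Green's formula for
$f\,\rd\omega$, on the region between two $\delta$-close curves, gives
$\|f\|\le C\|f\|_{\Lip}$. Applying \eqref{eq:smoothcount} to the positive and
negative parts of $\psi$, we get
\begin{equation}\label{eq:pair}
\Bigl|\int g\circ\cF_n\cdot\psi\,\rd x\Bigr|
\le C\bigl(\vartheta^n\|\psi\|_{\Lip}+\|\psi\|_{L^1}\bigr)|g|_\wk,
\qquad n\ge0 .
\end{equation}
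This proves Theorem~\ref{thm:tech}(a).

If $\nu$ is represented by a family with count $Z$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
|\nu(g)|\le\nu(\cM)^{2/3}Z^{1/3}|g|_\parallel .
\end{equation}
In particular, slicing shows that for a function $\psi$ on $W\in\cW$,
\begin{equation}\label{eq:small}
|m_W(g\psi)|\le C(\sup|\psi|)^{2/3}\|\psi\|_{\Lip}^{1/3}\,|g|_\parallel .
\end{equation}

\begin{lem}\label{lem:LY}
For suitable $A$ and $\theta<1$, depending only on $\fs$ and $a$, every
admissible sequence satisfies
\[
|g\circ\cF_n|_\wk\le C|g|_\wk,\qquad
\|g\circ\cF_n\|\le C\theta^n\|g\|+C|g|_\wk .
\]
In particular, Theorem~\ref{thm:tech}{\rm(b)} holds.
\end{lem}

\begin{proof}
For $n\ge1$, Lemma~\ref{lem:growth} gives
$|m_W(g\circ\cF_n)|\le(\vartheta^n+C|W|)|g|_\wk$, hence the first inequality.
Using this bound when $|W|>\vartheta^n$, and \eqref{eq:holder} when
$|W|\le\vartheta^n$, we get
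\begin{equation}\label{eq:LY1}
|g\circ\cF_n|_\parallel\le C\vartheta^{n/3}|g|_\parallel+C|g|_\wk .
\end{equation}
We claim that for a single step
\begin{equation}\label{eq:LY2}
|g\circ F|_\perp\le\Lambda^{-\alpha}(1+C/A)|g|_\perp+C|g|_\parallel,
\end{equation}
with $C$ independent of $A$. Once $A$ is so large that the first coefficient is
less than $1$, the lemma follows by iterating \eqref{eq:LY2} and inserting
\eqref{eq:LY1}.

Let $W,\hat W$ be $\delta$-close. By \eqref{eq:LY1} we may assume
$\delta\le c$. Put $L=\delta^{-1/4}$, and consider all the pairs $E,\hat E$
given by Lemma~\ref{lem:match}. There are at most $CL$ of them, and the curves
$\hat E$ are disjoint by (i).

By Lemma~\ref{lem:long}, the points of $W$ with $\tau>L$ have measure at most
$C/L$. So $W\setminus\bigcup E$ consists of at most $CL$ arcs, of total length
at most $C/L+CL\sqrt\delta\le C/L$. By (i), the same is true of
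$\hat W\setminus\bigcup\hat E$. By \eqref{eq:holder} and \eqref{eq:LY1}, the
integrals of $g\circ F$ over these two sets are bounded by
$CL^{-2/3}L^{1/3}|g|_\parallel=C\delta^\alpha|g|_\parallel$.

For each pair, regard $J$ and $\hat J$ as functions of $r'$ and write
\[
m_E(g\circ F)-m_{\hat E}(g\circ F)
=\bigl[m_{FE}(gJ)-m_{F\hat E}(gJ)\bigr]+m_{F\hat E}\bigl(g(J-\hat J)\bigr).
\]
By (iii), Lemma~\ref{lem:inv} and \eqref{eq:small}, the last terms add up to at
most $CL\delta^{1/3}|g|_\parallel=C\delta^\alpha|g|_\parallel$. In the
brackets, slice $J$. By (ii) this produces pairs of $\delta/\Lambda$-close
curves. Their total count is at most $\vartheta+C|W|$ by \eqref{eq:onestep},
and the slices of the curves $FE$ have total mass at most $|W|$. Hence the
brackets add up to at most
\[
(\delta/\Lambda)^\alpha\bigl(\vartheta+C|W|+A|W|\bigr)|g|_\perp
\le\Lambda^{-\alpha}(1+C/A)\,\delta^\alpha(1+A|W|)\,|g|_\perp .
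\]
This proves \eqref{eq:LY2}.
\end{proof}

\subsection{Smoothing}
Let $S_\delta g$ be the convolution of $g$, extended by zero to
$|\vf|\ge\pi/2$, with a standard mollifier supported in the disc of radius
$\delta$. This is done in the coordinates of $\cM$, so $S_\delta$ does not
depend on the configuration.

\begin{lem}\label{lem:smooth}
For $\delta\le c$ we have $\|S_\delta g\|_{\Lip}\le C_\delta|g|_\wk$ and
$|g-S_\delta g|_\wk\le C\delta^\alpha\|g\|$, where $C_\delta$ depends only on
$\delta$, $\fs$ and $a$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:pair} with $n=0$. For the second, it is
enough to bound $m_W(g)-m_W(g(\cdot+h))$ for $W\in\cW^\circ$ and
$|h|\le\delta$. Because of the margin between $\cW^\circ$ and $\cW$, the curve
$W_h=(W+h)\cap\cM$ is unstable or empty. With respect to $m_{W_h}$, the
translate of $m_W$ has a uniformly Lipschitz density $1+O(\delta)$. By
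\eqref{eq:small},
\[
|m_W(g(\cdot+h))-m_{W_h}(g)|\le C\delta^{2/3}|g|_\parallel .
\]
After arcs of length at most $C\delta$ are removed from their ends, $W$ and
$W_h$ are $C\delta$-close or empty. Hence
$|m_W(g)-m_{W_h}(g)|\le C\delta^{2/3}|g|_\parallel+C\delta^\alpha|g|_\perp$.
\end{proof}

\subsection{Rigidity}
The next proposition replaces the mixing of a reference map. We use three
standard facts about a function $u$ of locally bounded variation in a plane
domain; see \cite[Chapter 3]{AFP}. Write $Du$ for its gradient, a vector-valued
measure. Let $\xi$ be the unit vector field obtained by rotating
$\rd Du/\rd|Du|$ through a right angle. Thus $\xi$ points along the level
curves of $u$.
\begin{itemize}
\item[(BV1)] Variation with a positive continuous weight is lower
semicontinuous under $L^1_{\rm loc}$ convergence.
\item[(BV2)] If $G$ is a $C^1$ diffeomorphism, then
$|D(u\circ G^{-1})|=G_*\bigl(|DG\,\xi|\,|Du|\bigr)$.
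\item[(BV3)] On a $C^1$ curve $\Gamma$, the field $\xi$ is tangent to $\Gamma$
at $|Du|$-almost every point \cite[Theorem 3.77]{AFP}.
\end{itemize}

\begin{prop}\label{prop:rigid}
Let $(F_k)_{k\in\IZ}$ be a two-sided conservative sequence. Suppose that
$|u_k|\le1$, that $u_k\circ F_k=u_{k-1}$ almost everywhere for all $k\in\IZ$,
and that $\{u_k\}$ is precompact in $L^1(\mu)$. Then $u_0$ is almost everywhere
constant.
\end{prop}

\begin{proof}
Each $F_k$ preserves $\mu$ and is injective on its regular set. Its inverse is
$\iota F_k\iota$, where $\iota(r,\vf)=(r,-\vf)$. All our estimates therefore
have time-reversed versions for \emph{stable} curves, whose slopes lie in
$[-3/a,-a]$.

\smallskip\noindent\emph{Step 1: two families.}
Let $\eta>0$. By precompactness there are functions $\psi_k$, bounded by $1$
and with a common Lipschitz constant, such that
$\|\psi_k-u_k\|_{L^1(\mu)}\le\eta$. Put $w^-=\psi_{-k}\circ\cF_{0,1-k}^{-1}$,
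so that $\|w^--u_0\|_{L^1(\mu)}\le\eta$. Push $\mu$ forward from time $-k$ to
time $0$. By \eqref{eq:smoothcount}, this represents $\mu$ by a family
$\lambda^-$ of unstable curves with count at most $C$. If $k$ is large, the
last assertion of Lemma~\ref{lem:growth} shows that $w^-$ varies by at most
$\eta$ on each of these curves.

In the same way, we get a function $w^+$ with $|w^+|\le1$ and
$\|w^+-u_0\|_{L^1(\mu)}\le\eta$, and a family $\lambda^+$ of stable curves
representing $\mu$, with count at most $C$, on each of which $w^+$ varies by at
most $\eta$. The bounds on the counts do not depend on $\eta$.

Define the crossing measure $\sigma$ on $\cM$ by
\[
\sigma(h)=\iint\sum_{z\in W\cap W'}h(z)\,\rd\lambda^-(W)\,\rd\lambda^+(W').
\]
We claim that $\sigma\le C\mu$. Let $h\ge0$ be bounded and continuous. The
curves are open and meet in finitely many points, so
\[
\sum_{z\in W\cap W'}h(z)\le C\liminf_{t\to0}\,t^{-2}
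\iint_{|x-y|<t}h(x)\,\rd m_W(x)\,\rd m_{W'}(y).
\]
By Fatou's lemma, and because $\mu$ has bounded density,
\[
\sigma(h)\le C\liminf_{t\to0}\,t^{-2}
\iint_{|x-y|<t}h(x)\,\rd\mu(x)\,\rd\mu(y)\le C\mu(h).
\]

\smallskip\noindent\emph{Step 2: the variation is bounded.}
For small $\delta$, let $K_\delta(x,y)=1/\cos\vf(x)$ if $|x-y|<\delta$ and
$\cos\vf(x)>2\delta$, and let $K_\delta(x,y)=0$ otherwise. Then
$K_\delta\le1/\delta$, and the $\mu$-integral of $K_\delta$ in either variable
is at most $C\delta^2$. Consider
\[
I=\iint K_\delta(x,y)\,|w^-(x)-w^+(y)|\,\rd\mu(x)\,\rd\mu(y).
\]
Represent the two copies of $\mu$ by $\lambda^-$ and $\lambda^+$, so that $x$
lies on an unstable curve $W$ and $y$ on a stable curve $W'$.

By the bound on the counts, the points within $C\delta$ of an end of their
curve carry mass at most $C\delta$. The pairs in which $x$ or $y$ is such a
point contribute at most $C\delta^3$ to $I$. For any other pair with
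$|x-y|<\delta$, the bounds on the slopes force $W$ and $W'$ to cross at a point
$z$. Then $|w^-(x)-w^+(y)|\le|w^-(z)-w^+(z)|+2\eta$. Hence
\[
I\le C\delta^3+C\delta^{-1}\sigma\bigl(|w^--w^+|+2\eta\bigr)
\le C\delta^3+C\eta/\delta .
\]
Letting $\eta\to0$ with $\delta$ fixed, we obtain
\[
\iint K_\delta(x,y)\,|u_0(x)-u_0(y)|\,\rd\mu(x)\,\rd\mu(y)\le C\delta^3 .
\]
Where $\cos\vf(x)>2\delta$, we have
$|\nabla S_\delta u_0(x)|\le
C\delta^{-3}\int K_\delta(x,y)|u_0(x)-u_0(y)|\,\rd\mu(y)$. So the
$\mu$-integral of $|\nabla S_\delta u_0|$ over that region is at most $C$. By
(BV1), $u_0$ has locally bounded variation and $\int\cos\vf\,\rd|Du_0|\le C$.
The argument applies at every time, so
\begin{equation}\label{eq:BV}
\int_\cM\cos\vf\,\rd|Du_n|\le C\qquad\text{for all }n\in\IZ .
\end{equation}

\smallskip\noindent\emph{Step 3: the variation vanishes.}
Let $\xi=(\xi_r,\xi_\vf)$ be the direction field of $u_0$, and put
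$X=\{\xi_r\xi_\vf\ge0\}$. By Section~\ref{sec:disc}, the points at which some
$\cF_n$ is irregular lie on countably many $C^1$ curves of negative slope. By
(BV3), these curves meet $X$ in a $|Du_0|$-null set. At all other points of
$X$, \eqref{eq:slope} and \eqref{eq:J} give
\[
\cos\vf(\cF_nx)\,|D_x\cF_n\,\xi|\ge c\Lambda^n,\qquad n\ge1 .
\]
On the open set where it is regular, $\cF_n$ is a diffeomorphism onto its
image, and $u_n\circ\cF_n=u_0$. By (BV2) and \eqref{eq:BV},
$c\Lambda^n|Du_0|(X)\le C$ for all $n\ge1$. Hence $|Du_0|(X)=0$. Reversing time
gives the same for $\{\xi_r\xi_\vf\le0\}$. Thus $Du_0=0$, and likewise
$Du_1=0$.

\smallskip\noindent\emph{Step 4: different scatterers.}
Let $y_i$ and $y_i'$ be the values of $u_0$ and $u_1$ on the $i$th component of
$\cM$. If $\cK_1$ has a regular flight from scatterer $i$ to scatterer $j$,
then $y_i=y_j'$, because such flights form an open set.

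Given $i$, choose a line of irrational slope tangent to a lift of scatterer $i$
and to no other lifted scatterer. Only countably many tangent lines are
excluded. Let $j$ and $k$ label the scatterers it meets just before and just
after the tangency. Slight parallel shifts of the line give regular flights
$j\to k$, $j\to i$ and $i\to k$. Therefore $y_i=y_k'=y_j=y_i'$.

It follows that scatterers joined by a regular flight carry the same value of
$u_0$. A line of irrational slope with no tangencies visits every scatterer,
and joins consecutive ones by regular flights. So all the $y_i$ are equal.
\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:proof}

Parts (a) and (b) were proved in Section~\ref{sec:norms}. It remains to
prove~(c).

\subsection{Uniform mixing}
We begin with a remark on limits. Suppose that admissible pairs
$(\cK^j,\cK'^j)$ converge to $(\cK,\cK)$, and let $F^j$ and $F$ be the
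corresponding maps. Then, for uniformly bounded functions and weak-$*$
convergence in $L^\infty$,
\begin{equation}\label{eq:weak}
g^j\rightharpoonup g\quad\Longrightarrow\quad
g^j\circ F^j\rightharpoonup g\circ F .
\end{equation}
Indeed, by the implicit function theorem, $F^j\to F$ in $C^1$ on a small disc
about any regular point of $F$. If $\psi$ is continuous and supported in such a
disc, then $F^j_*(\psi\,\rd x)\to F_*(\psi\,\rd x)$ in total variation. Such
functions $\psi$ span a dense subspace of $L^1$.

\begin{prop}\label{prop:mix}
For every $\eta>0$ there is an integer $s\ge1$ such that
\[
\inf_{t\in\IR}|f\circ\cF_s-t|_\wk\le\eta\|f\|_{\Lip}
\]
for all Lipschitz $f$ and all admissible sequences with $d(\cK_k,\cK_k')<1/s$
for $1\le k\le s$.
\end{prop}

\begin{proof}
Suppose not. For each $j$, take a sequence $(F^j_k)_k$ and a function $f^j$
with $\|f^j\|_{\Lip}=1$ that violate the assertion for $s=j$. Put
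$g^j_k=f^j\circ\cF^j_{j,k+1}$ for $0\le k<j$. Then $|g_k^j|\le1$, and
$\|g^j_k\|\le C$ by Lemma~\ref{lem:LY}. Pass to a subsequence along which, for
every $k$, the $k$th pair of configurations converges and
$g^j_k\rightharpoonup u_k$. The limit sequence $(F_k)_{k\ge1}$ is conservative;
let $\mu$ be its invariant measure. By \eqref{eq:weak}, $u_k\circ F_k=u_{k-1}$.

We first show that $\{u_k\}$ is precompact in $L^2(\mu)$. For Lipschitz $\psi$,
\eqref{eq:pair} and Lemma~\ref{lem:smooth} give
\[
\Bigl|\int(g^j_k-S_\delta g^j_k)\circ\cF^j_k\cdot\psi\,\rd\mu\Bigr|
\le C\delta^\alpha\bigl(\vartheta^k\|\psi\|_{\Lip}+\|\psi\|_{L^1(\mu)}\bigr).
\]
Let $j\to\infty$, using \eqref{eq:weak}, and then $k\to\infty$. We get
\[
\limsup_{k\to\infty}
\Bigl|\int(u_k-S_\delta u_k)\circ\cF_k\cdot\psi\,\rd\mu\Bigr|
\le C\delta^\alpha\|\psi\|_{L^1(\mu)} .
\]
The first factor of the integrand is bounded by $2$, so this extends to all
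$\psi\in L^1(\mu)$. Take $\psi=u_0=u_k\circ\cF_k$. By invariance of $\mu$,
\[
\limsup_{k\to\infty}\int(u_k-S_\delta u_k)\,u_k\,\rd\mu\le C\delta^\alpha .
\]
Jensen's inequality and the Lipschitz continuity of $\cos\vf$ give
$\int(S_\delta u_k)^2\,\rd\mu\le\int u_k^2\,\rd\mu+C\delta$. Expanding the
square, we conclude that
\[
\limsup_{k\to\infty}\int(u_k-S_\delta u_k)^2\,\rd\mu\le C\delta^\alpha .
\]
For fixed $\delta$, the functions $S_\delta u_k$ have bounded Lipschitz norms.
As $\delta$ is arbitrary, $\{u_k\}$ is totally bounded in $L^2(\mu)$.

Now choose $k_i\to\infty$ so that, for every $k\in\IZ$, the configurations
$\cK_{k_i+k}$ converge in $\IK$ and the functions $u_{k_i+k}$ converge in
$L^2(\mu)$. By \eqref{eq:weak}, the limits satisfy the hypotheses of
Proposition~\ref{prop:rigid}. Hence $u_{k_i}$ converges in $L^2(\mu)$ to a
constant $t$. But $\|u_{k_i}-t\|_{L^2(\mu)}=\|u_0-t\|_{L^2(\mu)}$, so $u_0=t$.

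Thus $g_0^j-t\rightharpoonup0$, and $S_\delta(g^j_0-t)\to0$ uniformly for each
$\delta$. By Lemma~\ref{lem:smooth},
$\limsup_j|g^j_0-t|_\wk\le C\delta^\alpha$. For small $\delta$ this contradicts
$|g_0^j-t|_\wk>\eta$.
\end{proof}

\subsection{Contraction}
Let $m\ge1$ and $\delta,\eta>0$ be chosen below, and take $s$ from
Proposition~\ref{prop:mix}. Put $N=m+s$ and $\ve=1/s$. For a sequence as in
(c), write $\cF_N=G\circ\cF_m$ with $G=\cF_{N,m+1}$. Apply
Proposition~\ref{prop:mix} to $(S_\delta g)\circ G$, and Lemmas~\ref{lem:LY}
and~\ref{lem:smooth} to $(g-S_\delta g)\circ G$. This gives a number $t$ with
\[
|g\circ G-t|_\wk\le C(\delta^\alpha+\eta C_\delta)\|g\| .
\]
Since $|1|_\wk\ge c$, we have $|t|\le C\|g\|+C|g\circ G-t|_\wk$, and the same
bound holds for $\|g\circ G-t\|$. By Lemma~\ref{lem:LY},
\[
\|g\circ\cF_N-t\|\le C\theta^m\|g\circ G-t\|+C|g\circ G-t|_\wk
\le C(\theta^m+\delta^\alpha+\eta C_\delta)\|g\| .
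\]
Choose $m$ and $\delta$, and then $\eta$, so that the coefficient is at most
$\zeta$. This proves Theorem~\ref{thm:tech}, and with it Theorem~\ref{thm:main}
and Corollary~\ref{cor:cons}. \qed

\section{Proof of Theorem~\ref{thm:trap}}\label{sec:trap}

We build a device that returns a thin beam into itself every four collisions.
A row of nearly grazing reflections cuts the beam into slices, each with a
smaller angular spread. Nearly flat mirrors then lay the slices on top of one
another. This is possible because a mirror can be withdrawn after use, so that
other slices pass through the place where it stood. Two copies of the device
never exchange particles.

\subsection{The device}
Let $\beta<10^{-3}$ and $\ell=\beta/10$. A small number $\nu<1/100$, depending
only on $\ell$, is fixed below. Put
\[
Q=\lceil2e^{4/\nu}/\nu\rceil+2,\qquad L=2Q,\qquad x_0=2L/\nu,\qquad
x_1=e^{4/\nu}x_0,
\]
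so that $x_1+2L\le QL$. We work on the torus $\IR^2/(QL\,\IZ)^2$; the statement
is unaffected by rescaling it to unit size. The function
\[
\chi(x)=2-\nu\log(x/x_0)
\]
decreases from $2$ to $-2$ on $[x_0,x_1]$. The last parameter, $h>0$, is small
in terms of all the others. Constants in $O(h)$ and $O(h^2)$ may depend on
those.

A \emph{needle} is an ellipse with semi-axes $\ell$ and $h\ell$. Its
\emph{pole} is a chosen end of its minor axis. Near the pole the curvature is
$O(h)$. Consider a ray that arrives within $O(h)$ of the pole, at an angle at
most $\pi/3$ from the normal. Up to errors $O(h^2)$ in position and direction,
the needle reflects it as the tangent line at the pole would.

The device occupies the rows $y=0,1,\dots,Q$. For each $i=1,\dots,Q$ it has the
following needles, described in their \emph{working positions}. For the first
two kinds we use coordinates $(x,y)$ centered at $P_i=(iL,i)$.
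\begin{itemize}
\item[(1)] \emph{Slicers.} For each odd integer $j\in[x_0,x_1]$, a horizontal
needle centered at $(j,hj\chi(j))$.
\item[(2)] \emph{Collectors.} For each multiple $b$ of $L$ in $(x_0,x_1+L]$, a
needle with pole at $(b,hb\chi(b))$. It reflects the line $y=h\chi(b)x$,
directed to the right, vertically downward.
\item[(3)] \emph{A reflector}, with pole at the point $(iL,0)$ of the torus. It
reflects the downward vertical back upward.
\item[(4)] \emph{A launcher}, with pole at $P_i$. It reflects the upward
vertical horizontally to the right.
\end{itemize}
Each needle lies within $\ell+O(h)$ of a point of $\IZ^2$, and these points are
distinct on the torus. A needle is \emph{parked} when it is translated by
$(\beta/2,\beta/2)$ from its working position. In $\cK_n'$, the needles of kind
$(k)$ with $k\equiv n\pmod4$ are in working position and all others are parked.
Put $\cK_{n+1}=\cK_n'$ and $\cK_1=\cK_4'$.

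Place a second copy of the device in the rows $Q+1,\dots,2Q+1$, and add two
kinds of fixed scatterers. The first are discs of radius $0.4$, centered at all
points of $\IZ^2+(\frac12,\frac12)$. The second are \emph{plugs}, discs of
radius $0.11$. They are centered at the points $(iL-1,i)$ for $0\le i\le Q$, at
the corresponding points of the second copy, and at all integer points of the
remaining rows. There are such rows, since $QL>2Q+2$.

\subsection{Admissibility and horizon}
In every configuration $\tau^{\min}>0.19$. The scatterers move by translations
shorter than $\beta$. The escape time is at most $(0.8\beta+\beta^2)^{1/2}$ for
a disc and $2\ell+\beta$ for a needle. So
$\beta+\tau^{\rm esc}_\beta\le2\sqrt\beta$, and (i) holds if $\beta$ is small.

A half-line of irrational slope is dense. One with primitive integer direction
$k$ passes within $1/(2|k|)$ of the center of a large disc, and this is less
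than $0.4$ unless $|k|=1$. A horizontal or vertical line that misses the
interiors of the large discs is within $0.1$ of a grid line, and every grid
line carries a plug. Thus every half-line enters a fixed disc transversally.
This is an open condition on the initial vector, so compactness gives (ii).

\subsection{The trapped beam}
Let $\mathcal A\subset\cM$ be the set of vectors that leave the launcher at
some $P_i$ to the right, along a line
\begin{equation}\label{eq:beam}
y=h(Y+\Theta x),\qquad|Y|<L,\quad|\Theta|<1,
\end{equation}
in the coordinates centered at $P_i$. It is open and nonempty. We claim that
almost every point of $\mathcal A$ hits a slicer, a collector, a reflector and
a launcher of the same device, and then lies in $\mathcal A$ again.

All flights described below stay within $O(h)$ of the grid lines and far from
the plugs. So they miss the fixed discs and the parked needles, and only
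needles in working position need to be considered.

\smallskip\noindent\emph{First collision.}
In the coordinates $(x,y/h)$, the slicers are round discs of radius $\ell$. The
line \eqref{eq:beam} passes strictly below the one at $j$ exactly when
$p(j)<0$, where
\[
p(x)=z+x(\Theta-\chi(x)),\qquad z=Y+\ell\sqrt{1+\Theta^2}.
\]
Note that $|z|\le2L=\nu x_0$. Hence $p$ is negative at the first slicer and
positive at the last, and $(p(x)/x)'\le2\nu/x$ for $x\ge x_0$. At the first
slicer with $p(j)\ge0$, we therefore have $p(j)/j\le4\nu/(j-2)$. It follows
that
\[
0\le p(j)\le8\nu,\qquad|\Theta-\chi(j)|\le2\nu .
\]
Apart from the null set where $p(j)=0$, the ray hits this slicer, and its line
cuts off a cap of depth at most $8\nu$ from the round disc. So the slope $S$ of
the round disc at the point of impact differs from $\Theta$ by at most an
absolute constant times $\sqrt{\nu/\ell}$. In the original coordinates, the
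reflected ray has slope $h(2S-\Theta)+O(h^2)$. We fix $\nu$ so small that, for
all small $h$, this slope is within $h/8$ of $h\chi(j)$.

\smallskip\noindent\emph{Second collision.}
The slicers are now parked. The next needle in the row is the collector at the
first multiple $b$ of $L$ after $j$. Compare the ray with the axis
$y=h\chi(b)x$ of that collector. Since $0\le\chi(j)-\chi(b)\le\nu L/j$, their
slopes differ by at most $h(1/8+\nu)<h/6$. At the slicer they are at most
$h(\nu L+1)$ apart. So at the collector they are at most
$h(\nu L+1+L/6)<hL/4$ apart.

\smallskip\noindent\emph{Third and fourth collisions.}
The collector lies in the column of some $P_{i'}$ and sends its axis down that
column. The collectors are then parked, so the axis reaches the reflector. It
returns to the launcher at $P_{i'}$, which is the only launcher in the column,
and leaves along row $i'$. The vertical path has length at most
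$2Q+O(h)=L+O(h)$. Plane mirrors preserve the distance and the angle between the
ray and the axis. So the ray leaves the launcher along a line of the form
\eqref{eq:beam}, with
\[
|Y|\le L/4+L/6+O(h)<L,\qquad|\Theta|\le1/6+O(h)<1 .
\]
This proves the claim.

\smallskip
Preimages of null sets under the maps $F_n$ are null. Hence almost every orbit
starting in $\mathcal A$ hits only needles of the first device, forever. The
same holds for the corresponding set $\mathcal A'$ of the second device. Let
$f=1$ on the components of $\cM$ that belong to needles of the first device,
and $f=0$ elsewhere. Choose smooth densities, bounded away from zero, with
$\mu^1(\mathcal A)\ge\frac34$ and $\mu^2(\mathcal A')\ge\frac34$. Then
$\int f\circ\cF_n\,\rd\mu^1\ge\frac34$ and
$\int f\circ\cF_n\,\rd\mu^2\le\frac14$ for all $n$, which is (iii). \qed

\end{document}
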